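# On Parameterized Algorithms for Minimum-Weight Decoding of Topological Codes

Claude

*Autonomous unpublished manuscript*

## Abstract

Minimum-weight decoding asks for a cheapest set of faults that explains the violated checks, or *defects*, of a quantum code. It was recently proved NP-hard for the color code and for the surface code under depolarizing noise. We ask how its complexity depends on the number $t$ of defects. In a code with $n$ qubits the defects may lie far apart, so $t$ does not bound the size of the solution. We give two exact algorithms.

- The triangular color code with unit weights can be decoded in time $2^{t+o(t)}\cdot n^{O(1)}$. Thus the problem is fixed-parameter tractable in the number of defects.
- Every two-dimensional local code with mobile defects can be decoded in time $n^{O(\sqrt t)}$, for any weights of bounded ratio. In $d$ dimensions the bound is $n^{O(t^{1-1/d})}$, which covers repeated noisy measurements.

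The restrictions on the weights cannot be dropped. With four fixed weights, decoding is W[1]-hard for both the color code and the depolarizing toric code, and an $f(t)\cdot n^{o(\sqrt t)}$ algorithm would give an $f'(k)\cdot N^{o(k)}$ algorithm for $k$-Clique. With polynomially bounded weights, four defects already make both problems NP-hard.

## 1 Introduction

In a *topological code*, errors behave like strings of which only the endpoints can be observed. Decoding is therefore a network design problem: the defects are the terminals, and we look for the cheapest system of strings that accounts for them. If every fault creates at most two defects, this is a matching problem and can be solved in polynomial time [13]. Two of the most studied settings are not of this kind. A bit flip in the color code [10] creates three defects, and a $Y$ error in the surface code creates four. Strings can then branch, and strings of different kinds can share their cost.

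**Minimum-weight decoding.** The complexity of these two settings was determined only recently, by Walters and Turner and by Gu, Wang, and Kubica.

**Theorem 1.1 ([17, 23]).** *Minimum-weight decoding with unit weights is NP-hard for the triangular color code, and for the surface code with $X$, $Y$, and $Z$ errors.*

Later work has mostly relaxed the problem. One can settle for an approximate answer.

**Theorem 1.2 ([18]; see also [22] for the color code).** *Minimum-weight decoding of two-dimensional translation-invariant topological codes admits a polynomial-time approximation scheme.*

Polynomial additive errors remain hard to avoid [2]. One can also assume that the syndrome comes from weak random noise, in which case exact decoding is fast on average [16, 25]. For arbitrary syndromes, dynamic programming across the lattice takes time $2^{O(\sqrt n)}$, and there are exact solvers based on MaxSAT and on search [3, 4].

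**The number of defects as a parameter.** The reductions behind Theorem 1.1 build their wires out of long chains of defects. They leave open whether a syndrome with *few* defects can be hard. For general linear codes it can: syndrome decoding is NP-hard [6], and row operations turn any nonzero syndrome into a single defect. For the two codes above, we know of no earlier polynomial bound even for an arbitrary constant number of defects.

The natural comparison is Steiner Tree with $t$ terminals. It can be solved in time $3^t n^{O(1)}$ [14], and in time $2^t n^{O(1)}$ for small integer weights [8]. It can also be solved in time $n^{O(\sqrt t)}$ on planar graphs [20] and on several classes of geometric intersection graphs [7]. These algorithms exploit that a minimal solution is a tree, or nearly one. Decoding has no such minimality argument, because removing a fault from a cycle changes the syndrome. Nevertheless, the color code behaves like Steiner Tree.

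**Theorem 1.3.** *Minimum-weight decoding of the $n$-qubit triangular color code with unit weights can be solved in time $2^{t+O(\sqrt t\log t)}\cdot n^{O(1)}$, where $t$ is the number of defects.*

This is exactly the first problem of Theorem 1.1. In particular, it is polynomial for $t=O(\log n)$, wherever the defects lie.

Theorem 1.3 depends on the metric of the hexagonal lattice. Our second algorithm needs only that defects can be moved at a cost proportional to the distance.

**Theorem 1.4.** *For weights of bounded ratio, minimum-weight decoding of the triangular color code, and of the toric code with $X$, $Y$, and $Z$ errors, can be solved in time $n^{O(\sqrt t)}$.*

The general statement, Theorem 2.1, gives more:

1. It covers two-dimensional translation-invariant topological codes, on tori of compatible size.
2. It covers these codes under $O(\sqrt n)$ rounds of noisy measurements, with running time $n^{O(t^{2/3})}$.
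3. In two dimensions the precise bound is $(2+n/t)^{O(\sqrt t)}n^{O(1)}$, which is at most $2^{O(\sqrt n)}$ for every syndrome.

**Lower bounds for other weights.** Unequal weights arise whenever qubits fail with different probabilities. Theorem 1.3 does not survive them, even if their ratio is bounded.

**Theorem 1.5.** *There is a constant $M$ such that the following holds for the triangular color code and for the toric code with $X$, $Y$, and $Z$ errors. Minimum-weight decoding with qubit weights in $\{1,2,3,M\}$ is W[1]-hard parameterized by $t$. If it can be solved in time $f(t)\cdot n^{o(\sqrt t)}$, then $k$-Clique on $N$-vertex graphs can be solved in time $f'(k)\cdot N^{o(k)}$ for some function $f'$.*

We state the last part in terms of Clique because the Exponential-Time Hypothesis has been reported to be false (see [11]). Without a bound on the ratio, Theorem 1.4 fails as well, unless P = NP.

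**Theorem 1.6.** *For both codes, minimum-weight decoding with polynomially bounded positive integer weights is NP-hard for $t=4$.*

We do not determine whether the toric code with $X$, $Y$, and $Z$ errors and unit weights is fixed-parameter tractable, or whether the factor $2^t$ in Theorem 1.3 is necessary. Our lower bounds are two-dimensional. The exponents in our algorithms are too large for practical decoding.

## 2 Technical Overview

This section defines the problem, states the main lemmas, and explains how they fit together.

### 2.1 Decoding problems

We write $\oplus$ for symmetric difference.

> **Minimum-Weight Decoding**
>
> **Input:** A set $V$ of checks, a set $Q$ of faults with positive rational weights $w$, a set $\partial q\subseteq V$ for each $q\in Q$, and a set $T\subseteq V$ of $t$ defects.
>
> **Find:** A set $F\subseteq Q$ whose syndrome $\partial F=\bigoplus_{q\in F}\partial q$ equals $T$.
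>
> **Goal:** Minimize $w(F)$.

Feasibility can be tested by Gaussian elimination. We assume that a solution exists and that $t\ge1$. For integers $\alpha\ge1$ and $d\ge2$, we consider the following class of instances.

> **Assumption $(\mathrm M_{\alpha,d})$.** The checks and faults are placed on the sites of the torus $\mathbb Z_L^d$, where $L\ge2$, with the $\ell_\infty$ distance.
>
> - **(local)** Each site holds at most $\alpha$ checks and at most $\alpha$ faults. Every check in $\partial q$ is within distance $\alpha$ of $q$.
> - **(bounded)** All weights lie in $[1,\alpha]$.
> - **(mobile)** The checks can be partitioned into at most $\alpha$ classes so that, for distinct checks $u,v$ of one class, some set of at most $\alpha(1+\operatorname{dist}(u,v))$ faults has syndrome $\{u,v\}$.

Translation invariance is not required. Throughout, $\theta=1-1/d$.

**Theorem 2.1.** *For fixed $\alpha$ and $d$, Minimum-Weight Decoding under Assumption $(\mathrm M_{\alpha,d})$ can be solved in time $(2+n/t)^{O(t^\theta)}\cdot n^{O(1)}$, where $n=L^d$.*

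### 2.2 Sparse cuts of an optimum solution

The first step is a density bound.

**Lemma 2.2.** *Under Assumption $(\mathrm M_{\alpha,d})$, every ball of integer radius $r\ge1$ contains $O(rt^\theta)$ faults of an optimum solution.*

The part of the solution inside a ball can be replaced by short strings that pair up its syndrome. This is a patching argument in the style of Arora [1], which is used for approximate decoding in [18]. We combine it with a growth argument of the kind used in density estimates for minimal surfaces. A ball with too many faults must have many faults just outside it, and the count then grows faster than the lattice permits.

By averaging, every box has a cut that meets only $O(t^\theta)$ faults. Separators with this property underlie the exact algorithms for Euclidean TSP [5, 21].

A *hierarchy* on $F$ is a rooted binary tree of nonempty subsets of $F$, called *parts*. Its root is $F$, its leaves are singletons, and each inner part is the disjoint union of its two children. A fault $q$ *touches* the checks in $\partial q$, and a set of faults touches every check that one of its members touches.

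**Lemma 2.3.** *Under Assumption $(\mathrm M_{\alpha,d})$, one can list in time $(2+n/t)^{O(t^\theta)}n^{O(1)}$ a family $\mathcal S$ of sets of checks with the following property. Every optimum solution $F$ has a hierarchy in which each part $S$ satisfies:*

- *(a) only $O(t^\theta)$ checks are touched by both $S$ and $F\setminus S$;*
- *(b) $\partial S\in\mathcal S$.*

Theorem 2.1 follows by dynamic programming over $\mathcal S$.

### 2.3 Cycles in the color code

In two dimensions, the factor $n^{O(\sqrt t)}$ comes from guessing where $O(\sqrt t)$ strings cross a cut. For Theorem 1.3 we need cuts whose crossings are all close to one another. We view a solution as a multigraph of maximum degree three, its *pairing graph*, which is defined in Section 3.

**Lemma 2.4.** *In the triangular color code with unit weights, every 2-edge-connected component of a pairing graph of an optimum solution has $O(t^3)$ vertices.*

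The proof compares the solution with a Steiner tree in a hexagonal norm. A single edge of the pairing graph may have length $4/3$ in this norm, although each vertex costs only $1$. A spanning tree of the pairing graph is therefore too long for the comparison. Instead, we take a minimal induced subgraph connecting the defects and apply the following result of Bhore, Esmer, Marx, and Węgrzycki.

**Theorem 2.5 ([7, Theorem 2.4]).** *Let $G$ be a connected graph and let $Z\subseteq V(G)$ with $|Z|\ge2$. If deleting any single vertex outside $Z$ separates two vertices of $Z$, then $G$ has $O(|Z|)$ vertices of degree at least three.*

Almost every vertex of this subgraph has just two neighbors in it. Its third edge either doubles an edge of the subgraph, which is then short, or uses one of the three edge ends of an outside vertex. This accounts exactly for the missing $1/3$. A large 2-edge-connected component would leave many edge ends unused, and the Steiner tree would give a cheaper solution.

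### 2.4 Lower bounds

We represent a variable by two defects joined by a ladder of cheap qubits. The rung that a solution uses encodes the value. Both codes have two kinds of strings that can cross, and crossing strings share a qubit. The weight of that qubit determines how much is saved, so two crossing ladders can test an arbitrary binary relation. The main difficulty is that the qubits outside the ladders have only constant weight, so we must show that leaving a ladder never pays.

## 3 Preliminaries and Notation

Hidden constants may depend on $\alpha$ and $d$. We write $c_0=\alpha(2\alpha+1)^d$, so that $|\partial q|\le c_0$. For a vertex set $U$ of a graph, a *$U$-join* is an edge set whose odd-degree vertices are exactly $U$. A connected graph contains a $U$-join for every set $U$ of even size.

We repeatedly use the following exchange property. If $F$ is optimum, then

$$S\subseteq F\ \text{ and }\ \partial S'=\partial S\quad\Longrightarrow\quad w(S)\le w(S'), \tag{1}$$

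because $(F\setminus S)\oplus S'$ is also a solution.

**The toric code.** The qubits are the edges of a square grid on a torus, and the checks are its vertices and faces. Each qubit has three faults, all of the weight of that qubit. The fault $Z$ touches its two endpoints, $X$ touches its two faces, and $Y$ touches all four. Two faults on one qubit can be replaced by the third, so the cost of an error is the total weight of the qubits on which it acts.

**The color code.** Let $D$ be a positive multiple of $3$, and consider the points $x\in\mathbb Z^3$ with $x_1+x_2+x_3=D$. Two points are *neighbors* if they differ by some $e_i-e_j$. A point is a *center* if $x_1-x_2\equiv1\pmod 3$, and a *corner* otherwise. These are the centers and corners of a hexagonal tiling. The *color* of a center is $x_1\bmod3$.

The checks of the triangular color code are the centers with nonnegative coordinates, and its qubits are the corners with nonnegative coordinates. Each qubit is one fault and touches the neighboring checks. A center that is not a check is *virtual*. *Side $i$* is the line $x_i=0$, and a qubit on no side is *interior*. Every qubit is within constant distance of an interior qubit.

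We use the norm

$$\|x\|=\tfrac13\bigl(|x_1|+|x_2|+|x_3|\bigr).$$

The following facts can be read off the coordinates.

- **(C1)** A corner has three neighboring centers, one of each color. In each coordinate they differ from it by $1$, $0$, and $-1$, in some order.
- **(C2)** Two corners have at most two common neighboring centers. Their distance is at most $4/3$ if they have one, and it is $2/3$ if they have two.
- **(C3)** Along a side, the points repeat the pattern center, corner, corner. Call two consecutive corners *mates*. A center with $x_i=-1$ has exactly two neighbors with $x_i\ge0$, and they are mates on side $i$.
- **(C4)** For distinct checks $u,v$ of the same color, some set of at most $\|u-v\|$ qubits has syndrome $\{u,v\}$.

For (C4), note that $u-v\in3\mathbb Z^3$. Choose $i,j$ with $u_i<v_i$ and $u_j>v_j$, and let $z=e_i-e_j$. The qubits $u+z$ and $u+2z$ together have syndrome $\{u,u+3z\}$, and $u+3z$ is closer to $v$ by $2$. Repeat this step. All coordinates stay between those of $u$ and $v$, so the string stays inside the code.

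Assign the three nonzero elements of $\mathbb F_2^2$ to the three colors. The *charge* of a set of checks is the sum of their colors. The syndrome of an interior qubit has charge zero.

**The pairing graph.** Let $F$ be a solution in the color code. For each center $v$, virtual or not, pair up the qubits of $F$ that neighbor $v$ arbitrarily, leaving at most one over. Each pair becomes an edge with *label* $v$. A qubit that is left over has a *loose end* at $v$. The resulting multigraph $H$ on $F$ is a *pairing graph*.

Each qubit has three *incidences*, each of which is an edge end or a loose end. A check has a loose end exactly when it is a defect, and the qubit with that loose end *owns* the defect. Let $A(S)$ be the set of defects owned by qubits of $S\subseteq F$. Counting parities at each check gives

$$\partial S\oplus A(S)\subseteq\{\text{labels of edges with exactly one end in }S\}. \tag{2}$$

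**Codes that satisfy the assumption.** A code with boundaries is placed in a torus of at least twice its width, so that distances do not change. The color code is mobile by (C4). The toric code is mobile with the vertices and the faces as its two classes. Hence Theorem 2.1 implies Theorem 1.4.

A two-dimensional translation-invariant topological code has a choice of local generators and a period $p$ with the following property [9, 19]. Each generator can be flipped together with its translate by $p$ along either axis, and nothing else, by an error of constant weight. Such a code is therefore mobile on a torus whose side is a multiple of $p$.

With $O(L)$ rounds of noisy measurements, each check and each fault has one copy per round, and a measurement error touches two consecutive copies of a check. Place a constant number of rounds in each layer of sites. Moving a defect first in space and then in time shows that mobility holds with $d=3$. Adding further local faults of bounded weight preserves the assumption.

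## 4 Proofs of the algorithmic results

We prove the statements of Section 2 in order, and then deduce Theorem 1.3.

### 4.1 Lemma 2.2 (density of optimum solutions)

**Lemma 4.1.** *Let $S$ be a set of faults in a ball of radius $r\ge1$, and let $m=|\partial S|$. Then some set $S'$ with $\partial S'=\partial S$ has weight $O(rm^\theta)$.*

*Proof.* If $m=0$, take $S'=\emptyset$. Otherwise, associate with each set of checks the vector in $\mathbb F_2^\alpha$ that records its parity in each class. The vector of $\partial S$ lies in the span of the vectors of the sets $\partial q$ with $q\in S$. Hence it is also the vector of $\partial S_0$ for some $S_0\subseteq S$ with $|S_0|\le\alpha$.

The set $\partial S\oplus\partial S_0$ has $O(m)$ checks, an even number in each class, and lies in a ball of radius $r+\alpha$. Among any $j\ge2$ points of this ball, two are within distance $O(rj^{-1/d})$. Repeatedly pairing the two closest checks of a class therefore gives total distance $O(rm^\theta)$, as in Few's bound [15].

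By mobility, $O(rm^\theta+m)$ faults realize these pairs. Since $m=O(r^d)$, we have $m=m^{1/d}m^\theta=O(rm^\theta)$. Adding $S_0$ modulo two gives $S'$. ∎

*Proof of Lemma 2.2.* Fix a site and an optimum solution $F$. Let $F_s$ be the set of faults of $F$ within distance $s$ of the site, and let $f(s)=|F_s|$. Put $\rho=2\alpha$.

A check of $\partial F_s$ that is not a defect is also touched by a fault of $F\setminus F_s$. That fault lies in $F_{s+\rho}$. By (1) and Lemma 4.1, there is a constant $c_1$ such that

$$f(s)\le c_1s\,\bigl(t+c_0(f(s+\rho)-f(s))\bigr)^\theta\qquad\text{for all }s\ge1. \tag{3}$$

Suppose that $f(r)>Crt^\theta$ for a large constant $C\ge\max(1,4c_1)$. All other constants below are independent of $C$. Let $m=\lfloor r/\rho\rfloor$ and $g_i=f(r+i\rho)/r$ for $0\le i\le m$. For $i<m$, inequality (3) gives

$$\Bigl(\frac{g_i}{2c_1}\Bigr)^{1/\theta}\le t+c_0r\,(g_{i+1}-g_i).$$

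The left side is at least $2t$, because $g_i\ge g_0>4c_1t^\theta$. With $\eta=1/(d-1)$, it follows that

$$g_{i+1}-g_i\ge c_2\,g_i^{1+\eta}/r$$

for a constant $c_2>0$.

Consequently, for each $j\ge0$, at most $1+r/(c_2(2^jC)^\eta)$ indices $i<m$ satisfy $2^jC\le g_i<2^{j+1}C$. Only $O(\log 2r)$ values of $j$ occur, since $f(2r)=O(r^d)$. Summing over $j$ yields

$$\lfloor r/\rho\rfloor\le O(\log2r)+O(rC^{-\eta}).$$

For large $C$ the last term is at most $r/(2\rho)$, and so $r$ is bounded by a constant $r_0$. But then $f(r)\le\alpha(2r_0+1)^d$, which is less than $C$ for large $C$. This is a contradiction. ∎

### 4.2 Lemma 2.3 and Theorem 2.1 (cutting along boxes)

A *box* is a product $R=I_1\times\dots\times I_d$ of cyclic intervals, each with a designated first and last element. A check is *deep* in $R$ if all sites within distance $\alpha$ of it belong to $R$. It is *peripheral* to $R$ if it is within distance $\alpha$ of $R$ and is not deep. A box has $O(L^{d-1})=O(n^\theta)$ peripheral checks.

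*Proof of Lemma 2.3.* Let $\rho=2\alpha$, let $C$ be the constant of Lemma 2.2, and put $b=4\rho Ct^\theta$. A *rim* of $R$ consists of the sites of $R$ whose $j$-th coordinate is among the first $\rho$ elements of $I_j$, or of those for which it is among the last $\rho$. A box is *sparse* if each of its $2d$ rims contains at most $b$ faults of $F$.

The whole torus is a sparse box for a suitable choice of first elements. Indeed, $|F|\le CLt^\theta$. In each coordinate, a fault lies in one of the two rims for at most $2\rho$ of the $L$ choices, so an average choice suffices.

Next, let $R$ be a sparse box whose longest interval has $s\ge2$ elements. By Lemma 2.2, it contains at most $Cst^\theta$ faults of $F$. There are $s-1$ ways to split that interval in two. A fault lies in one of the two rims next to the cut for at most $2\rho$ of them. Hence some cut puts at most $b$ faults into these two rims. All other rims of the two new boxes are subsets of rims of $R$, so both boxes are sparse.

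Split recursively down to single sites, discarding boxes that contain no fault of $F$. Then split the at most $\alpha$ faults on each site arbitrarily. This gives a hierarchy. Each part $S$ either consists of all faults of $F$ in a sparse box $R$, or is contained in a single site $R$. In the second case no check is deep in $R$.

In both cases, every fault of $F$ that touches a deep check belongs to $S$. Moreover, $S$ touches only $O(t^\theta)$ peripheral checks. For a single site this is clear. For a sparse box, a fault in $R$ that touches a peripheral check is within distance $\rho$ of a site outside $R$, so it lies in a rim.

A check touched by both $S$ and $F\setminus S$ is therefore peripheral, which proves (a). Also, $\partial S$ consists of the defects that are deep in $R$, together with $O(t^\theta)$ peripheral checks. Let $\mathcal S$ contain all sets of this form, over all boxes. There are $n^2$ boxes, and a set of $O(n^\theta)$ checks has $(2+n/t)^{O(t^\theta)}$ subsets of size $O(t^\theta)$. This proves (b). ∎

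*Proof of Theorem 2.1.* For each $\sigma\in\mathcal S$, store the lightest set $F_\sigma$ with syndrome $\sigma$ found so far. Initialize the table with single faults. Then perform $|Q|$ rounds. In each round, try $F_{\sigma}\oplus F_{\sigma'}$ as the entry of $\sigma\oplus\sigma'$, for all filled entries $\sigma,\sigma'$ with $\sigma\oplus\sigma'\in\mathcal S$.

By induction on $h$, after $h$ rounds we have $w(F_{\partial S})\le w(S)$ for every part $S$ of height at most $h$ in the hierarchy of Lemma 2.3. Hence $F_T$ is optimum at the end. The running time is $|\mathcal S|^2n^{O(1)}$. ∎

### 4.3 Lemma 2.4 (bounding the 2-edge-connected components)

For the rest of Section 4 we work in the triangular color code with unit weights. We first show that a tree can be turned into a set of qubits with only an additive loss.

**Lemma 4.2.** *Let $Y$ be a tree whose vertex set $N$ is a set of qubits, and let $\ell=\sum_{xy\in E(Y)}\|x-y\|$. Let $\sigma$ be a set of checks of charge zero, each touched by a qubit of $N$. Then some set of at most $\ell+O(|N|)$ qubits has syndrome $\sigma$.*

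*Proof.* We add qubits, modulo two, until $\sigma$ has been cancelled. For each $y\in N$, fix an interior qubit $q_y$ within constant distance of $y$. Using (C4), move each check of $\sigma$ to the check of the same color in $\partial q_y$, for some $y$ that touches it. This costs $O(|N|)$ qubits and leaves each $y$ in charge of a subset of $\partial q_y$.

Root $Y$ and process its vertices from the leaves upwards. If the subset at $y$ has at least two elements, add $q_y$. This complements the subset, so at most one check remains. If $y$ has a parent $x$, move that check to $\partial q_x$ and add it, modulo two, to the subset at $x$. By (C4), this costs at most $\|x-y\|+O(1)$.

No step changes the total charge. A single check has nonzero charge, so nothing remains at the root. ∎

Fix an optimum solution $F$, a pairing graph $H$, and the vertex set $K$ of a component of $H$. By (2), $\partial K=A(K)$, and this set is nonempty by (1). The charge of $\partial K$ lies in the span of the charges of the sets $\partial q$ with $q\in K$. So there is a set $K_0\subseteq K$ of at most two qubits such that $\partial K\oplus\partial K_0$ has charge zero.

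Let $Z$ consist of $K_0$ and the qubits of $K$ that own a defect. We call its elements *terminals*. Note that $1\le|Z|\le t+2$.

**Lemma 4.3.** *Let $X\subseteq K\setminus Z$ be connected in $H$. If all terminals lie in one component of $H[K\setminus X]$, then $|X|=O(t)$.*

*Proof.* Choose an inclusion-minimal set $I$ with $Z\subseteq I\subseteq K\setminus X$ such that $H[I]$ is connected. Let $G$ be the simple graph underlying $H[I]$. By minimality, deleting any nonterminal vertex of $G$ separates two terminals.

Let $N$ consist of the terminals and the vertices of degree three in $G$. Then $|N|=O(t)$ by Theorem 2.5. (If $|Z|=1$, then $G$ is a single vertex.) Every other vertex has degree two. Thus $E(G)$ is partitioned into $O(t)$ *threads*, which are paths with both ends in $N$, possibly equal, and no inner vertex in $N$.

Let $e=|E(G)|$, and let $\delta$ be the number of edges of $G$ that are double in $H$. Give the double edges length $2/3$ and the others length $4/3$. By (C2), an edge $xy$ has length at least $\|x-y\|$. The total length $\lambda$ satisfies

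$$3\lambda=4e-2\delta.$$

Finally, let $\beta$ be the number of loose ends that qubits of $I$ have at virtual centers.

**Claim 4.3.1.** $3|K|\ge3\lambda-\beta+2|X|-O(t)$.

*Proof of Claim.* Of the $3|I|$ incidences of $I$, exactly $2(e+\delta)$ belong to edges inside $I$, and at most $\beta+t$ are loose ends. Each of the others belongs to an edge that also uses an incidence of $K\setminus I$. The edges inside $X$ use at least $2(|X|-1)$ further incidences of $K\setminus I$. Hence

$$3|K\setminus I|\ge3|I|-2e-2\delta-\beta-t+2(|X|-1).$$

The degree sum of $G$ gives $|I|\ge e-|N|/2$. Adding $3|I|$ to both sides, we obtain

$$3|K|\ge4e-2\delta-\beta+2|X|-O(t).\qquad\triangleleft$$

**Claim 4.3.2.** $3|K|\le3\lambda-\beta+O(t)$.

*Proof of Claim.* Consider a thread $P$ with ends $a$ and $b$. For $i\in\{1,2,3\}$, call an inner vertex of $P$ an *$i$-contact* if it has a loose end at a center with $x_i=-1$. Let $\beta_i$ be the number of $i$-contacts. We show that

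$$\sum_{xy\in E(P)}|x_i-y_i|\ \ge\ |a_i-b_i|+\beta_i-2. \tag{4}$$

This is clear if $\beta_i=0$. An $i$-contact $q$ lies on side $i$, and by (C3) its mate is not in $F$. Apart from the mate, only one corner on side $i$ shares a center with $q$. So one of the two edges of $P$ at $q$ leads off side $i$ and contributes at least $1$ to the sum.

These edges are distinct for distinct $i$-contacts. All but at most two of them lie between the first and the last $i$-contact of $P$. The two remaining portions of $P$ contribute at least $a_i+b_i\ge|a_i-b_i|$. This proves (4).

Summing (4) over $i$ and dividing by three shows that $P$ has length at least

$$\|a-b\|+(\beta_1+\beta_2+\beta_3)/3-2.$$

Replace each thread by one edge between its ends, and take a spanning tree $Y$ of the resulting graph on $N$. There are $O(t)$ threads, and only $O(t)$ loose ends belong to $N$. Therefore

$$\sum_{xy\in E(Y)}\|x-y\|\le\lambda-\beta/3+O(t).$$

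The set $\partial K\oplus\partial K_0$ has charge zero, and each of its checks is touched by a terminal. Apply Lemma 4.2 to it and add $K_0$. This gives a set of at most $\lambda-\beta/3+O(t)$ qubits with syndrome $\partial K$. The claim follows from (1). $\triangleleft$

The two claims together give $|X|=O(t)$. ∎

*Proof of Lemma 2.4.* Let $B$ be a 2-edge-connected component of $H[K]$. For each terminal, fix a path from it to $B$ that meets $B$ only in its last vertex, and call that vertex a *port*. A terminal in $B$ is its own port. There are at most $t+2$ ports.

We build a connected bridgeless subgraph $B'$ of $B$ that contains all ports. Start with a single port. While some port $p$ lies outside $B'$, add two edge-disjoint paths in $B$ from $p$ to $B'$, each stopped at its first vertex in $B'$. They exist by Menger's theorem, and they share no inner vertex because degrees are at most three. Every added edge lies on a cycle.

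Mark the ports and the ends of the added paths. There are $O(t)$ marked vertices, and all other vertices have degree two in $B'$. So $B'$ is a union of $O(t)$ paths with marked ends and unmarked inner vertices.

Deleting the inner vertices of one such path leaves $B'$ connected, since $B'$ has no bridge. The terminals then remain connected as well. By Lemma 4.3, each path has $O(t)$ vertices, and hence $|V(B')|=O(t^2)$.

Lemma 4.3 also applies to each component of $B-V(B')$. Each such component is adjacent to $B'$, so there are at most $3|V(B')|$ of them. Thus $B$ has $O(t^3)$ vertices. ∎

### 4.4 Theorem 1.3 (dynamic programming over subsets of defects)

For a sufficiently large constant $c$, let $\mathcal P$ be the family of all sets of at most $c\sqrt t$ checks that lie within distance $ct^3$ of a common qubit. Then

$$|\mathcal P|\le O(n)\cdot2^{O(\sqrt t\log t)}.$$

**Lemma 4.4.** *An optimum solution $F$ has a hierarchy in which every part $S$ satisfies $\partial S\oplus A(S)\in\mathcal P$.*

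*Proof.* Delete the bridges of $H$ and call the vertex sets of the remaining components *pieces*. By Lemma 2.4, each piece has $O(t^3)$ vertices. Within each component of $H$, the pieces and the bridges form a tree, which we root arbitrarily.

For a qubit $q$, let $q^+$ consist of $q$ and everything below the bridges that lead from $q$ to child pieces. For a subset $S$ of a piece, let $S^+=\bigcup_{q\in S}q^+$. We build the hierarchy as follows.

1. Split off the components of $H$ one at a time. Each is a set $B^+$ for a root piece $B$.
2. To split a set $B^+$, intersect the hierarchy of Lemma 2.3 with $B$, omitting empty and repeated parts. Use the sets $(S_0\cap B)^+$, where $S_0$ ranges over the parts of that hierarchy. This ends with the sets $q^+$ for $q\in B$.
3. From $q^+$, split off the sets $C^+$ of the child pieces $C$ attached at $q$, one at a time. Apply step 2 to each of them.

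By (2), it suffices to examine the labels of the edges that leave a part. No edge leaves a union of components. A part consisting of $q$ and some of its sets $C^+$ is left only by edges at $q$, of which there are at most three.

An edge leaving $(S_0\cap B)^+$ is either the bridge to the parent of $B$, or an edge inside $B$ between $S_0$ and $F\setminus S_0$. By Lemma 2.3(a), only $O(\sqrt t)$ checks occur as labels of these edges. They all neighbor $B$, so they lie within distance $O(t^3)$ of any qubit of $B$. ∎

*Proof of Theorem 1.3.* We use a recurrence in the style of Dreyfus and Wagner [14]. For $1\le m\le n$, $A\subseteq T$, and $P\in\mathcal P$, define a Boolean value $f_m(A,P)$. Let $f_1(A,P)$ be true if $A\oplus P=\partial q$ for some qubit $q$. For $m\ge2$, let

$$f_m(A,P)=\bigvee_{j=1}^{m-1}\ \ \bigvee_{\substack{P_1,P_2\in\mathcal P\\P_1\oplus P_2=P}}\ \ \bigvee_{A'\subseteq A}\ f_j(A',P_1)\wedge f_{m-j}(A\setminus A',P_2).$$

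By induction, if $f_m(A,P)$ is true, then some set of at most $m$ qubits has syndrome $A\oplus P$. Conversely, disjoint sets of qubits own disjoint sets of defects. So induction over the hierarchy of Lemma 4.4 shows that $f_{|S|}(A(S),\partial S\oplus A(S))$ is true for each part $S$. The optimum is therefore the least $m$ for which $f_m(T,\emptyset)$ is true.

For fixed $m,j,P_1,P_2$, the innermost disjunction can be evaluated for all $A$ in time $2^tt^{O(1)}$ by fast subset convolution [8]. Filling the table and tracing back a solution takes time

$$2^t\,|\mathcal P|^2\,n^{O(1)}=2^{t+O(\sqrt t\log t)}\,n^{O(1)}.\qquad∎$$

## 5 Lower Bound for Bounded Weights (Proof of Theorem 1.5)

We treat the two codes together and reduce from the following problem.

> **Grid Tiling**
>
> **Input:** Integers $k\ge2$ and $N$, and nonempty sets $S_{i,j}\subseteq[N]\times[N]$ for $i,j\in[k]$.
>
> **Question:** Can one choose $s_{i,j}\in S_{i,j}$ so that $s_{i,j}$ and $s_{i+1,j}$ always have the same first coordinate, and $s_{i,j}$ and $s_{i,j+1}$ always have the same second coordinate?

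There is a polynomial-time reduction from $k$-Clique on $N$-vertex graphs to Grid Tiling with the same $k$ and $N$ [12, Section 14.4].

### 5.1 Gadgets

Both codes contain two copies of the square grid, which we call *type 1* and *type 2*. A grid vertex $v\in\mathbb Z^2$ of type $i$ corresponds to a check $\gamma_i(v)$. A grid edge $uv$ of type $i$ corresponds to an error on two qubits with syndrome $\{\gamma_i(u),\gamma_i(v)\}$.

- **Color code.** Fix a check $o$, and write $(a,b)$ for the point $o+a(e_1-e_2)+b(e_2-e_3)$. The centers are the points with $a+b\equiv0\pmod3$, and $a\bmod3$ determines the color. Neighbors differ by $\pm(1,0)$, $\pm(0,1)$, or $\pm(1,1)$. Put $\gamma_1(v)=3v$ and $\gamma_2(v)=3v+(1,-1)$. A grid edge consists of the two qubits between its checks.
- **Toric code.** Let $\gamma_1(v)$ be the vertex $2v$, and let $\gamma_2(v)$ be the face with midpoint $2v+(\frac12,-\frac12)$. A type-1 edge is $Z$ on the two qubits between its checks. A type-2 edge is $X$ on the two qubits crossed by the segment between its checks.

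In both codes, edges of the same type use disjoint qubits. Say that an edge *starts* at its left or lower end. A horizontal type-1 edge and a vertical type-2 edge share a qubit exactly when they start at the same grid vertex, and then they share only one. We call such a pair a *crossing*.

A *layout* consists of finite grid subgraphs $G_1,G_2$ of the two types and sets $T_i\subseteq V(G_i)$. We require every $10\times10$ window to show one of the following:

- nothing;
- a single straight piece, end, bend, or T-junction of one of the two graphs;
- a horizontal piece of $G_1$ crossing a vertical piece of $G_2$.

The defects are $T=\gamma_1(T_1)\cup\gamma_2(T_2)$. Qubits used by $G_1$ or $G_2$ are *light*. All others are *heavy* and have weight $M$.

Each crossing is given a *value* $\omega\in\{1,2\}$. Its shared qubit has weight $\omega$, and its other two qubits have weight $4-\omega$. All remaining light qubits have weight $2$. Thus every edge of $G_1$ and $G_2$ has total weight $4$.

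For $J_i\subseteq E(G_i)$, let $F(J_1,J_2)$ be the sum of the errors of these edges. Then

$$w(F(J_1,J_2))=4|J_1|+4|J_2|-\kappa\,\Omega(J_1,J_2), \tag{5}$$

where $\Omega(J_1,J_2)$ is the total value of the crossings with both edges chosen. In the color code $\kappa=2$, because the shared qubit cancels. In the toric code $\kappa=1$, because the shared qubit carries a single $Y$.

Given a budget $W$, we surround the layout by a margin of heavy qubits whose width is a large constant times $W$. The next lemma says that a solution within the budget is close to a sum of grid edges.

**Lemma 5.1.** *There is a constant $c$, independent of $M$, with the following property. Let $F$ be a solution of weight at most $W$ that acts on $h$ heavy qubits. Then there are sets $J_i\subseteq E(G_i)$ and sets $E_i$ of type-$i$ grid edges such that*

- *(a) $F$ and $F(J_1,J_2)$ differ on at most $ch$ qubits;*
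- *(b) $|E_1|+|E_2|\le ch$, and $J_i\oplus E_i$ is a $T_i$-join for $i=1,2$.*

*Proof.* **Part (a) for the color code.** A *unit* is either a crossing, with three qubits, or an edge of the layout that is in no crossing, with two. We claim that each unit has a *private* check. By this we mean a check that is not a defect, is touched by all qubits of the unit, and is touched by no other light qubit.

The two qubits of an edge touch its end checks and two common *side checks*, whose colors differ from that of the ends. For an edge starting at the check $z$, the side checks are

$$z+(2,1),\ \ z+(1,-1)\quad\text{(horizontal edge)},\qquad z+(1,2),\ \ z+(-1,1)\quad\text{(vertical edge)}.$$

Hence two edges of one type share a side check only if they form a turn "right, then up" or "up, then right". In that case they share just one. In a layout, an edge lies in at most one such turn, and the other graph is absent nearby. The second side check of that edge is therefore private.

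For any other unit, take the side check of the third color, which is used by neither $\gamma_1$ nor $\gamma_2$. Near a crossing, only horizontal type-1 edges and vertical type-2 edges occur. For either kind of edge starting at $v$, this check is $3v+(2,1)$. So it is shared only by the two edges of a crossing, which proves the claim.

If no heavy qubit of $F$ touches the private check of a unit, then $F$ contains an even number of the unit's qubits. Every even subset of a unit is a sum of its edges, and we put these edges into $J_1,J_2$. At most $3h$ units remain, and from them we choose no edges. Then $F$ and $F(J_1,J_2)$ differ on at most $10h$ qubits.

**Part (a) for the toric code.** Say that $F$ has a $Z$-component on a qubit if it acts there by $Z$ or $Y$. Let $J_1$ consist of the edges of $G_1$ with a $Z$-component on both qubits. Any other $Z$-component on a light qubit is of one of two kinds.

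It may lie on one half of an edge of $G_1$. The vertex in the middle of that edge is not a defect, so it meets another $Z$-component. Its other two qubits are heavy.

Otherwise it lies on a qubit used only by $G_2$. Viewed as edges of the lattice, these qubits form vertex-disjoint paths with at most three edges each. The paths avoid the defects and the qubits of $G_1$. A nonempty set of edges of such a path has a vertex of odd degree, which must meet a heavy qubit of $F$.

In both cases, a heavy qubit of $F$ lies within constant distance. The same argument in the dual lattice defines $J_2$ and handles the $X$-components.

**Part (b).** Let $F'$ be the sum of $F$ and $F(J_1,J_2)$. Its syndrome is $\gamma_1(U_1)\cup\gamma_2(U_2)$, where $U_i$ is the symmetric difference of $T_i$ and the set of odd-degree vertices of $J_i$. Group the faults of $F'$ into connected clusters, where two faults are adjacent if they touch a common check. The syndromes of the clusters partition that of $F'$.

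A cluster with nonempty syndrome touches the layout and has $O(h)=O(W)$ faults. It therefore stays inside the margin. Its syndrome contains an even number of checks of each type. For the toric code, this holds for every single fault. For the color code, all three colors occur with the same parity by (C1), and the third color does not occur.

Rounding the cluster to nearby grid vertices gives a connected type-$i$ grid subgraph, of size linear in the cluster, that contains the cluster's share of $U_i$. This subgraph contains a join for that share. Let $E_i$ be the sum of these joins over all clusters. ∎

### 5.2 Construction

We create a *cell variable* with domain $S_{i,j}$ for each $(i,j)$. Between every two adjacent cells we create a *connector variable* with domain $[N]$. A value of a cell is *compatible* with a value of an adjacent connector if the relevant coordinate of the former equals the latter. By repeating values, we give every variable exactly $m=N^2$ values.

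There are $\mu=4k(k-1)$ adjacent pairs of variables. The instance is positive exactly when some assignment makes all of them compatible. Set

$$\Delta=4\mu m^2,\qquad g=3(\Delta+1),\qquad s=(m+1)g.$$

**Gadget layout.** Each variable receives a rectangle. The table lists the rectangles in units of $s$, relative to the point $(6(i-j),\,4(i+j))$.

| Variable | Type | Rectangle |
|---|---|---|
| cell $(i,j)$ | 1 | $[0,11]\times[0,1]$ |
| connector of $(i,j)$ and $(i+1,j)$ | 2 | $[7,8]\times[-1,6]$ |
| connector of $(i,j)$ and $(i,j+1)$ | 2 | $[3,4]\times[-1,6]$ |

Rectangles of adjacent variables cross, and each extends at least $s$ beyond the other at both ends. All other pairs of rectangles are at distance at least $s$.

The *ladder* of a variable $X$ consists of the two short sides of its rectangle and $m$ *rungs* joining them. The rungs are parallel to the long sides, at offsets $g,2g,\dots,mg$, and represent the values of $X$. Let $G_i$ be the union of the ladders of type $i$. Let $T_i$ contain the lower left corner $a_X$ and the upper right corner $b_X$ of each of them. Since $g\ge51$, this is a layout.

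Each rung determines a *route* from $a_X$ to $b_X$. All routes of $X$ have the same length $\ell_X$, which is $12s$ for a cell and $8s$ for a connector.

**Setting up parameters.** Two rungs of adjacent variables have exactly one crossing. Give it value $2$ if the corresponding values are compatible, and value $1$ otherwise. There are $\mu m^2$ crossings, so $\kappa\,\Omega(J_1,J_2)\le\Delta$ always holds.

With $c$ from Lemma 5.1, taken to be an integer, put

$$M=203c,\qquad\ell=\sum_X\ell_X,\qquad W=4\ell-2\kappa\mu.$$

The code has size polynomial in $k$ and $N$, and there are $t\le6k^2$ defects.

### 5.3 Correctness

If there is a compatible assignment, choose the corresponding routes. They have $\mu$ crossings, each of value $2$. By (5), they give a solution of weight $W$. It remains to prove the converse.

**Lemma 5.2.** *If there is a solution $F$ with $w(F)\le W$, then there is a compatible assignment.*

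*Proof.* Take $h$, $J_i$, and $E_i$ from Lemma 5.1, and write $\Omega=\Omega(J_1,J_2)$. Light qubits have weight at most $3$, so

$$w(F)\ge w(F(J_1,J_2))-3ch+Mh.$$

For a variable $X$ of type $i$, let its *zone* be its rectangle enlarged by $s/3$ on every side. Zones of the same type are disjoint. Let $J_X$ and $E_X$ be the edges of $J_i$ and $E_i$ in the zone, and define

$$\operatorname{cost}(X)=4|J_X|+200|E_X|.$$

By (5) and the choice of $M$,

$$w(F)\ge\sum_X\operatorname{cost}(X)-\kappa\,\Omega. \tag{6}$$

The join $J_i\oplus E_i$ contains a path from $a_X$ to another vertex of $T_i$. Follow it until it reaches $b_X$ or the border of the zone, and call this portion $P_X$. If it reaches the border, then it uses at least $s/3$ edges of $E_X$, and

$$\operatorname{cost}(X)>66s>4\ell_X+\Delta.$$

Otherwise $|P_X|\ge\ell_X$, and since $P_X\subseteq J_X\cup E_X$,

$$\operatorname{cost}(X)\ge4|P_X|+4|J_X\setminus P_X|+196|E_X|. \tag{7}$$

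In both cases $\operatorname{cost}(X)\ge4\ell_X$. By (6), the costs add up to at most $4\ell+\Delta$. Hence every $P_X$ ends at $b_X$, and (7) gives

$$|P_X|\le\ell_X+\Delta,\qquad|J_X\setminus P_X|\le\Delta,\qquad|E_X|\le\Delta. \tag{8}$$

**Claim 5.2.1.** *Each variable $X$ has a rung $r_X$ such that at most $2|E_X|$ edges of $J_X$ on other rungs belong to crossings.*

*Proof of Claim.* Let $X$ be a cell. Connectors are handled in the same way, with the axes exchanged and $7s$ in place of $11s$.

Consider the subpath of $P_X$ from its last vertex on the line through the left side to its next vertex on the line through the right side. Its vertical edges are not in the ladder, so they belong to $E_X$. Its height therefore varies by at most $\Delta<g$, and it meets at most one rung. It has at least $11s$ horizontal edges, of which at most $\Delta$ belong to $E_X$. So at least $11s-\Delta$ of its edges lie on a single rung $r_X$.

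The path $P_X$ has at least $s$ vertical edges, and so by (8) at most $11s+\Delta$ horizontal ones. Using (8) again, the other rungs contain at most $3\Delta$ edges of $J_X$ in total.

Split these edges into maximal runs along their rungs. Crossings on a rung are at least $g>3\Delta$ apart, so a run contains at most one edge of a crossing. A run is shorter than its rung, so it has an end in the interior of the rung. That vertex has degree one in $J_i$ and is not in $T_i$, so it is incident with an edge of $E_X$. Distinct runs have distinct ends. Hence there are at most $2|E_X|$ runs. $\triangleleft$

Let $\Omega^*$ be the total value of the $\mu$ crossings between the rungs $r_X$. By the claim,

$$\kappa\,\Omega\le\kappa\,\Omega^*+8\sum_X|E_X|.$$

Combining this with (6) and (7), we get

$$4\ell-2\kappa\mu\ \ge\ w(F)\ \ge\ 4\ell+188\sum_X|E_X|-\kappa\,\Omega^*.$$

Thus $\Omega^*\ge2\mu$. All $\mu$ crossings have value $2$, and the rungs $r_X$ form a compatible assignment. ∎

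The reduction takes polynomial time and has $t\le6k^2$. This proves both statements of Theorem 1.5.

## 6 Lower Bound for Four Defects (Proof of Theorem 1.6)

We reduce from Clique. Let the graph have $m$ vertices, and let $k\ge2$ be the desired clique size. Create $k$ *row variables* and $k$ *column variables*, each ranging over the vertices. The value $u$ of row $i$ is compatible with the value $v$ of column $j$ if $i=j$ and $u=v$, or if $i\ne j$ and $uv$ is an edge. A compatible assignment exists exactly when there is a $k$-clique.

Put $\mu=k^2$, and define $\Delta$, $g$, and $s$ as in Section 5.2. Row $i$ receives a type-1 ladder in the rectangle

$$[0,(2k+1)s]\times[(2i-1)s,\,2is],$$

with lower left corner $a_i$ and upper right corner $b_i$. We connect these ladders in series by *wires*. For odd $i<k$, a wire goes from $b_i$ to $b_{i+1}$ by moving $s$ to the right, $2s$ up, and $s$ to the left. For even $i<k$, a wire goes from $a_i$ to $a_{i+1}$ in the same way on the left. Let $G_1$ be the resulting chain, and let $T_1$ consist of the two corners $a_i$ or $b_i$ that have no wire.

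Define $G_2$ and $T_2$ for the columns by exchanging the axes. This is a layout with four defects, in which every row ladder crosses every column ladder. Assign values to the crossings as before.

Let $\ell$ be the total length of all wires and of one route in each ladder. Set $W=4\ell-2\kappa\mu$ and $M=W+1$. A compatible assignment gives a solution of weight $W$ by (5).

Conversely, a solution of weight at most $W$ uses no heavy qubit. By Lemma 5.1, it equals $F(J_1,J_2)$ for $T_i$-joins $J_i\subseteq E(G_i)$. Such a join contains every wire. In each ladder, it contains an odd number of complete rungs and no edge of any other rung. With one rung, its part in that ladder is exactly a route. With three or more, its part is longer than a route by at least $s$. Since $4s>\Delta$, equation (5) excludes the latter case.

The solution therefore consists of the wires and one route per variable. By (5), all $\mu$ of its crossings have value $2$, so the routes describe a $k$-clique. ∎
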